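\documentclass[10pt,oneside]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb{T}^d}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sb}{\mathbb{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ov}{\overline}
\newcommand{\ep}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\sr}{\mathsf{r}}
\newcommand{\sn}{\mathsf{n}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\sw}{\mathsf{w}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sR}{\mathsf{R}}
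\newcommand{\sS}{\mathsf{S}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{\textbf{Global existence of weak solutions for two-phase flows of a compressible gas and an incompressible liquid}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct global weak solutions of the drift-flux system for a viscous gas and a viscous incompressible liquid, in two and three dimensions, for data of arbitrary finite energy. Pure liquid, pure gas, mixtures, sharp interfaces and vacuum are all admitted. The two phases may have different viscosities, and the range of adiabatic exponents contains that of air.
\end{abstract}
\noindent\textbf{Key words:} Two-phase flow, drift-flux model, incompressible liquid, singular pressure law, variable viscosity, global weak solutions

\section{Introduction}

In the usual engineering description of a gas--liquid flow, such as air and water, the gas is compressible and the liquid is not \cite{IH,EK}. We normalize the density of the pure liquid to one. The liquid mass per unit volume $\rho$ is then also its volume fraction, and a gas mass $n$ per unit volume has true density $n/(1-\rho)$. We study the initial value problem (IVP) for the drift-flux system on $\T=\R^d/\mathbb{Z}^d$, $d=2,3$:
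\begin{equation}\label{sys}
\left\{
\begin{aligned}
&\partial_t\rho+\dive(\rho u)=0,\\
&\partial_t n+\dive(nu)=0,\\
&\partial_t(\vt u)+\dive(\vt u\otimes u)+\nabla P=\dive\big(\C(\rho)\nabla u\big),\qquad \vt:=\rho+n,
\end{aligned}
\right.
\end{equation}
with
\begin{equation}\label{data}
(\rho,n,\vt u)|_{t=0}=(\rho_0,n_0,m_0).
\end{equation}
The viscous stress is given by $\C(\rho)A=\mu(\rho)(A+A^{\top})+\lambda(\rho)(\tr A)I$, where
\begin{equation}\label{mu}
\mu,\lambda\ \text{are Lipschitz on }[0,1],\qquad \mu>0,\qquad 2\mu+d\lambda\geq0 .
\end{equation}
Thus $\mu(0)$ is the shear viscosity of the gas and $\mu(1)$ that of the liquid. The system is closed by
\begin{equation}\label{P}
0\leq\rho\leq1,\qquad P\geq0,\qquad P=p(\rho,n):=\Big(\frac{n}{1-\rho}\Big)^{\gamma}\quad\text{where }\rho<1 .
\end{equation}
Where $\rho=1$ the flow is incompressible and $P$ is the Lagrange multiplier of the constraint. The free energy is
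\[
G(\rho,n):=\frac{n^\gamma}{(\gamma-1)(1-\rho)^{\gamma-1}}\quad(\rho<1),\qquad G(1,0):=0,\qquad G:=+\infty\ \text{otherwise}.
\]

The large-data theory of the drift-flux system with the singular law \eqref{P} has been developed in one dimension; see \cite{EK,EFF,YZ} and the account in \cite{LS}. In several dimensions, global weak solutions are known for constant viscosities and for pressures which are finite and of power growth in both densities. For $P=\rho^\gamma+n^\alpha$ they were constructed by Vasseur--Wen--Yu \cite{VWY} and Wen \cite{Wen}, and for more general laws by Novotn\'y--Pokorn\'y \cite{NP}. Li--Shou \cite{LS} removed the monotonicity assumption by extending the method of Bresch--Jabin \cite{BJ}. See also \cite{BMZ,BZ}. In all these works both phases are compressible.

If $\rho_0$ is a characteristic function and $\rho_0n_0=0$, then \eqref{sys}--\eqref{P} is the free boundary problem for a gas and an incompressible liquid without surface tension, with the proviso that the liquid cavitates when its pressure drops to zero. Compressible--incompressible interface problems have been solved for regular interfaces, locally in time or near equilibrium \cite{Den,KSS}. Two compressible phases with different viscosities are treated in \cite{Zod} in a class of intermediate regularity. For two incompressible phases, Lions' theory \cite{L1} gives large global weak solutions with different viscosities, because the viscosity is then simply transported.

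For one compressible fluid, the theory of Lions \cite{L2} and Feireisl--Novotn\'y--Petzeltov\'a \cite{FNP} covers $\gamma>d/2$. Hong--Peng--Zhu \cite{HPZ} recently reached $\gamma>4/3$ in three dimensions; see also \cite{LZ}. A maximal density constraint was introduced by Lions--Masmoudi \cite{LM} and studied further in \cite{PZ,DMZ}, and pressures that blow up at a finite density were treated in \cite{FZ,FLM}. These results use a constant shear viscosity. The theory for density-dependent shear viscosity \cite{BVY} rests on the Bresch--Desjardins relation, which \eqref{mu} does not provide.

To our knowledge, global existence for \eqref{sys}--\eqref{P} with large data has been open for $d\geq2$, even with constant viscosities. The purpose of this paper is to prove it under \eqref{mu} alone.

We write $\eta_h$ for a standard even mollifier in $x$. We denote by $\mathcal B$ the class of $b\in C([0,\infty))\cap C^1((0,\infty))$ which are constant for large $s$ and satisfy $sb'(s)\to0$ as $s\to0$.

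\begin{defn}\label{def}
We call $(\rho,n,u,P)$ a global weak solution of the IVP \eqref{sys}--\eqref{P} if the following hold for all $T>0$.

{\rm(1)} $0\leq\rho\leq1$, $n\geq0$, $\rho,n\in C([0,T];L^\gamma_{weak})$, $u\in L^2(0,T;H^1)$, and $P$ is a nonnegative Radon measure on $[0,\infty)\times\T$. We write its Lebesgue decomposition as $P=P_a\,dxdt+P_s$.

{\rm(2)} The equations \eqref{sys} hold in distributions on $[0,\infty)\times\T$ with the data \eqref{data}. For $\zeta\in\{\rho,n\}$ and $b\in\mathcal B$,
\begin{equation}\label{ren}
\partial_tb(\zeta)+\dive(b(\zeta)u)+\big(\zeta b'(\zeta)-b(\zeta)\big)\dive u=0,\qquad b(\zeta)|_{t=0}=b(\zeta_0).
\end{equation}

{\rm(3)} $P_a=p(\rho,n)$ a.e.\ on $\{\rho<1\}$, and $n=\dive u=0$ a.e.\ on $\{\rho=1\}$. The singular part is carried by the saturated set, in the sense that
\begin{equation}\label{sing}
\lim_{h\to0}\int_{[0,T]\times\T}(1-\eta_h*\rho)\,dP_s=0 .
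\end{equation}

{\rm(4)} For a.e.\ $t>0$,
\begin{equation}\label{energy}
\int_{\T}\Big(\frac12\vt|u|^2+G(\rho,n)\Big)dx+\int_0^t\!\!\int_{\T}\C(\rho)\nabla u:\nabla u\,dxd\tau\leq E_0:=\int_{\T}\Big(\frac{|m_0|^2}{2\vt_0}+G(\rho_0,n_0)\Big)dx .
\end{equation}
\end{defn}

\begin{theorem}\label{thm1}
Assume \eqref{mu}, and let $\gamma>1$ if $d=2$ and $\gamma>4/3$ if $d=3$. Suppose that
\begin{equation}\label{hyp}
0\leq\rho_0\leq1,\quad n_0\geq0,\quad m_0=0\ \text{on }\{\vt_0=0\},\quad E_0<\infty,\quad \int_{\T}\rho_0\,dx<1,\quad\int_{\T}\vt_0\,dx>0 .
\end{equation}
Then the IVP \eqref{sys}--\eqref{P} has a global weak solution.
\end{theorem}

The solutions have additional properties for sharp interfaces and for bubbly mixtures.

\begin{theorem}\label{thm2}
The solution in Theorem \ref{thm1} can be chosen so that the following hold.

{\rm(1)} If $\rho_0n_0=0$ a.e., then $\rho n=0$ a.e. Hence almost every point lies in the gas $(\rho=0$, $P_a=n^\gamma)$, in the incompressible liquid $(\rho=1$, $n=\dive u=0)$, or in a cavitation zone $(0<\rho<1$, $n=P_a=0)$.

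{\rm(2)} If $n_0\geq\underline c\rho_0$ for some $\underline c\in(0,1]$ and $\gamma\geq2$, then $\rho<1$ a.e., $P_s=0$, and $P=p(\rho,n)$ is a locally integrable function.
\end{theorem}

\begin{remark}
There is no restriction on the size of the data, on the ratio of the viscosities, or on the regularity of the interface, and no relation between $\rho_0$ and $n_0$ is imposed in Theorem \ref{thm1}. The exponent $\gamma=7/5$ of air is included. The condition $\int\rho_0<1$ says only that the liquid does not fill the domain. The bound $\gamma>4/3$ serves to exclude concentration of kinetic energy, and we do not claim that it is optimal.
\end{remark}

\begin{remark}
A measure-valued pressure cannot be avoided in Theorem \ref{thm1}: if the initial velocity compresses an open region of pure liquid, an impulse must act at $t=0$. For compatible data there is no such impulse. Indeed, let $m_0=\vt_0u_0$ with $u_0\in H^1$ and $\dive u_0=0$ a.e.\ on $\{\rho_0=1\}$, and let $P_0$ be the restriction of $P$ to $\{t=0\}$. The momentum at $t=0+$ is $m_0-\nabla P_0$, so $P_0\in W^{1,1}$, and $P_0=0$ on $\{\rho_0<1\}$ by \eqref{sing}. Then \eqref{energy} gives $\int|\nabla P_0|^2\leq2\int u_0\cdot\nabla P_0=0$, so $P_0=0$.
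\end{remark}

\begin{remark}
For $\gamma<2$ we do not know whether $P_s=0$ when gas is present everywhere. We do not treat surface tension, or a liquid that sustains negative pressure.
\end{remark}

We now describe the proof. We approximate the liquid by a slightly compressible one and let its compressibility tend to zero. There are three obstacles to compactness. The pressure is bounded only in $L^1$. The gas density need not be square integrable. Finally, the shear viscosity oscillates together with $\rho$, so the effective viscous flux identity is lost.

The gas density is first bounded in $L^q$ for some $q>d/2$. For this we use the positivity of the mass--momentum tensor, an idea of Serre \cite{Ser}, together with a cap on the Hessian of the test function, as in \cite{HPZ}. The resulting tail estimate is that of \cite{HPZ}. We obtain the test function differently, from an obstacle problem.

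Next we record oscillations by testing against all sequences whose material derivatives are bounded. These sequences form an algebra which is stable under Riesz transforms. The associated limit is in the spirit of Nguetseng's $\Sigma$-convergence \cite{Ngu}. In this limit the momentum equation becomes a stationary Stokes problem for the fluctuations. The pressure fluctuation $\pi$ is square integrable even though the pressure is not.

We then follow the particles of the liquid. The ratio of gas to liquid is constant along almost every path. If the ratio is zero, we compare the Stokes problem with an explicit constant-viscosity solution and obtain an Osgood inequality for the variance of $\rho$. If it is positive, we compare the mean gas volume with the volume that has the same mean energy. A comparison of this kind was used by Bresch--Burtea \cite{BB} for the anisotropic Stokes system. The main point here is that the resulting Gronwall inequality survives at times when $\rho$ touches $1$. In the pure gas the viscosity is constant, and we conclude as in \cite{Fei}.

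Sections 2 and 3 construct the approximate solutions. Section 4 contains the limit and the proofs of Theorems \ref{thm1} and \ref{thm2}. Three auxiliary lemmas are collected in the Appendix.

Throughout, $Q=(0,T)\times\T$, $\langle f\rangle=\int_{\T}f\,dx$, $(\nabla u)_{kl}=\partial_lu_k$, and $\cR_{kl}=\partial_k\partial_l\Delta^{-1}$, where $\Delta^{-1}$ acts on $f-\langle f\rangle$. We put $T_k(s)=kT_1(s/k)$, where $T_1$ is smooth and concave, $T_1(s)=s$ on $[0,1]$ and $T_1=2$ on $[3,\infty)$. We extend $\mu$ and $\lambda$ as constants to $[1,\infty)$.

\section{Faedo--Galerkin approximation}

Let $\Gamma=2\gamma+10$. For $\delta\in(0,1)$ and $\rho,n\geq0$ set
\[
\widehat G_\delta(\rho,n):=\max_{s\geq0}\Big\{\frac{\gamma}{\gamma-1}s^{1-\frac1\gamma}n-s(1-\rho)-\frac\delta2s^2\Big\},\qquad
G_\delta:=\widehat G_\delta+\frac{\delta\vt^\Gamma}{\Gamma-1},
\]
and $P_\delta:=\rho\partial_\rho G_\delta+n\partial_nG_\delta-G_\delta$.

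\begin{lemma}\label{lG}
$\widehat G_\delta$ is $C^1$, convex and nondecreasing in each variable, and $\widehat G_\delta\uparrow G$ as $\delta\downarrow0$. The function $P_\delta$ is continuous and nondecreasing along rays from the origin, and $P_\delta\to p$ locally uniformly on $[0,1)\times[0,\infty)$. Moreover $\delta\vt^\Gamma\leq P_\delta\leq C_\delta(1+\vt^\Gamma)$, and with $C$ independent of $\delta$,
\begin{equation}\label{Gb}
(\rho-1)_+^2\leq2\delta G_\delta,\qquad(1-\rho)P_\delta\leq\Gamma G_\delta,\qquad n^\gamma\leq C\big(1+\min\{G_\delta,P_\delta\}\big).
\end{equation}
\end{lemma}
\begin{proof}
The expression in braces is affine in $(\rho,n)$ and strictly concave in $s$, and for $\delta=0$ its supremum is $G$. This gives the assertions on $\widehat G_\delta$. Monotonicity of $P_\delta$ along rays follows from the convexity of $G_\delta$. The maximizer $s$ satisfies $w:=1-\rho+\delta s\geq0$ and $n=s^{1/\gamma}w$, and
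\[
\widehat G_\delta=\frac{sw}{\gamma-1}+\frac\delta2s^2,\qquad P_\delta=s+\frac\delta2s^2+\delta\vt^\Gamma .
\]
We have $(\rho-1)_+\leq\delta s\leq1+\vt$. For $\rho<1$ we also have $n^\gamma(1-\rho+\delta p)^{-\gamma}\leq s\leq p$. These facts give everything except the last bound in \eqref{Gb}. If $\delta s\leq1$, then $w\leq2$ and $n^\gamma\leq2^\gamma\min\{s,sw\}$. Otherwise $n^\gamma\leq\frac1{2\delta}+\frac\delta2n^{2\gamma}\leq\frac\delta2s^2+\frac\delta2n^{2\gamma}$.
\end{proof}

We regularize the data by
\[
(\rho_{0,\delta},n_{0,\delta})=(1-h)\,\eta_h*(\rho_0,n_0)+h\big(\tfrac12,\tfrac12\big),\qquad
\sqrt{\vt_{0,\delta}}\,u_{0,\delta}=\eta_h*\frac{m_0}{\sqrt{\vt_0}},
\]
where $h=h(\delta)\to0$ so slowly that $\delta\int\vt_{0,\delta}^\Gamma\to0$. The densities and the momentum converge in $L^1$, and an inequality $n_0\geq\underline c\rho_0$ with $\underline c\leq1$ is preserved. By the convexity of $G$, the initial energy $E_{0,\delta}$, computed with $G_\delta$, satisfies $\limsup_{\delta\to0}E_{0,\delta}\leq E_0$. For $\ep\geq0$ consider
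\begin{equation}\label{app}
\left\{
\begin{aligned}
&\partial_t\rho+\dive(\rho u)=\ep\Delta\rho,\qquad\partial_tn+\dive(nu)=\ep\Delta n,\\
&\partial_t(\vt u)+\dive(\vt u\otimes u)+\ep\nabla u\nabla\vt+\nabla P_\delta(\rho,n)=\dive\Sb,\qquad\Sb:=\C(\eta_\delta*\rho)\nabla u .
\end{aligned}
\right.
\end{equation}

\begin{prop}\label{p21}
For $\ep,\delta\in(0,1)$, the system \eqref{app} with the regularized data has a global weak solution with $\rho,n\geq0$ and
\begin{equation}\label{en2}
\int_{\T}\Big(\frac12\vt|u|^2+G_\delta(\rho,n)\Big)dx+\int_0^t\!\!\int_{\T}\Sb:\nabla u\,dxd\tau\leq E_{0,\delta}.
\end{equation}
It satisfies $n\geq\underline c\rho$ if the data do. Uniformly in $\ep$,
\begin{equation}\label{b2}
\|\vt\|_{L^\infty(0,T;L^\Gamma)}+\|u\|_{L^2(0,T;H^1)}+\sqrt\ep\,\|\nabla(\rho,n)\|_{L^2(Q)}+\|\vt\|_{L^{\Gamma+1}(Q)}\leq C_{\delta,T}.
\end{equation}
\end{prop}
\begin{proof}
We use the standard scheme of \cite[Section 2]{FNP}, in the two-density form of \cite{VWY,LS}, and check the points that depend on the constitutive laws. Given a velocity in a finite Fourier space, the first two equations have positive classical solutions, and the maximum principle preserves $n\geq\underline c\rho$. Both $P_\delta$ and $\C(\eta_\delta*\rho)$ depend continuously on these solutions. Hence Schauder's theorem solves the projected momentum equation locally in time.

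The convexity of $\widehat G_\delta$ gives
\[
\frac d{dt}\int G_\delta+\ep\delta\Gamma\int\vt^{\Gamma-2}|\nabla\vt|^2\leq-\int P_\delta\dive u ,
\]
and hence \eqref{en2}. By \eqref{mu} and the identity $\int\nabla u:\nabla u^\top=\int(\dive u)^2$, we have $\int\Sb:\nabla u\geq c\int|\nabla u|^2$. The mean of $u$ is controlled by the mass and the kinetic energy. Multiplying the first two equations by $\rho$ and $n$ yields the gradient bound in \eqref{b2}. So the Galerkin solutions are global.

For fixed $\ep$, the function $\vt^{\Gamma/2}$ is bounded in $L^\infty L^2\cap L^2H^1$. The densities therefore converge strongly in $L^\Gamma(Q)$ as the dimension of the Fourier space tends to infinity, and $\eta_\delta*\rho$ converges uniformly. This identifies the pressure and the stress. The other terms are those of \cite{FNP}. The last bound in \eqref{b2} follows by testing with $\nabla\Delta^{-1}\vt$. This test uses only $P_\delta\geq\delta\vt^\Gamma$ and the preceding bounds, the stress entering through its $L^2$ norm.
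\end{proof}

\section{Vanishing artificial viscosity}

\begin{prop}\label{p31}
For $\delta\in(0,1)$, the system \eqref{app} with $\ep=0$ and the regularized data has a global weak solution with $\rho,n\geq0$ which satisfies \eqref{en2} and \eqref{b2}. It satisfies $n\geq\underline c\rho$ if the data do.
\end{prop}
\begin{proof}
Let $\ep\to0$ along a subsequence in Proposition \ref{p21}, and denote weak limits by bars. As in \cite[Section 3]{FNP}, the limit $(\rho,n,u)$ solves the system with the pressure $\ov{P_\delta}$. The stress is identified because $\eta_\delta*\rho_\ep$ converges uniformly. It remains to prove that the densities converge strongly.

We reduce to one density as in \cite{VWY}. Put $a_\ep=\rho_\ep/\vt_\ep$ and $a=\rho/\vt$, with $0/0=0$. The function $\rho^2/\vt$ is convex and homogeneous of degree one. Its integral is therefore at most its initial value for $\ep>0$, and it is conserved in the limit by Lemma \ref{A1}. Hence
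\[
\limsup_{\ep\to0}\int_Q\vt_\ep(a_\ep-a)^2=\limsup_{\ep\to0}\int_Q\Big(\frac{\rho_\ep^2}{\vt_\ep}-2a\rho_\ep+a^2\vt_\ep\Big)\leq0 .
\]
It follows that $P_\delta(\rho_\ep,n_\ep)-P_\delta(a\vt_\ep,(1-a)\vt_\ep)\to0$ in $L^1(Q)$. Since $P_\delta$ is nonnegative and monotone along rays, $\ov{P_\delta\vt}\geq\ov{P_\delta T_k(\vt)}\geq\ov{P_\delta}\;\ov{T_k(\vt)}$ as measures. Thus $\ov{P_\delta\vt}\geq\ov{P_\delta}\,\vt$.

Test the approximate and the limit momentum equations with $\varphi\nabla\Delta^{-1}\vt_\ep$ and $\varphi\nabla\Delta^{-1}\vt$, respectively, where $\varphi\in C_c^\infty(Q)$. The inertial terms converge by Lions' commutator argument \cite{L2,FNP}, which does not involve the form of the stress. We obtain
\[
\ov{P_\delta\vt}-\ov{P_\delta}\,\vt=\ov{\Sb:\cR\vt}-\Sb:\cR\vt=(2\mu+\lambda)(\eta_\delta*\rho)\,\big(\ov{\vt\dive u}-\vt\dive u\big).
\]
The second equality uses the uniform convergence of the coefficients and the identity
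\[
\nabla v:\nabla^2\phi-\dive v\,\Delta\phi=\dive(\nabla v\nabla\phi-\dive v\,\nabla\phi),
\]
in which $\nabla\phi=\nabla\Delta^{-1}\vt_\ep$ converges uniformly. Therefore $\ov{\vt\dive u}\geq\vt\dive u$. Comparing the equations for $\vt_\ep\log\vt_\ep$ and $\vt\log\vt$ gives $\int\ov{\vt\log\vt}\leq\int\vt\log\vt$. So $\vt_\ep$, and with it $\rho_\ep$ and $n_\ep$, converge in $L^1(Q)$. The bounds pass to the limit by lower semicontinuity.
\end{proof}

\section{Vanishing compressibility of the liquid}

Let $\delta_j\to0$, and let $(\rho_j,n_j,u_j)$ be the solutions of Proposition \ref{p31}. Write $m_j=\vt_ju_j$, $P_j=P_{\delta_j}(\rho_j,n_j)$, and $\Sb_j$ for the stress. By \eqref{en2} and \eqref{Gb}, uniformly in $j$,
\begin{equation}\label{unif}
\|n_j\|_{L^\infty L^\gamma}+\delta_j^{-1/2}\|(\rho_j-1)_+\|_{L^\infty L^2}+\|\sqrt{\vt_j}u_j\|_{L^\infty L^2}+\|u_j\|_{L^2H^1}\leq C .
\end{equation}
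By Lemma \ref{A1}, the functions $\rho_j$ and $|n_j-a\rho_j|$, for constant $a\geq0$, satisfy \eqref{ren}. By the assumption on $\gamma$ we can fix
\begin{equation}\label{q}
\frac d2<q<\min\Big\{2,\ \gamma+\frac1{2d}\Big\}.
\end{equation}

\subsection{Higher integrability of the gas density}

Put $D_jg:=\partial_tg+\dive(gu_j)-g\dive u_j$. We call a sequence $g=(g_j)$ \emph{slow} if $g_j$ is bounded in $L^s(Q)$ for every $s<\infty$ and $D_jg_j$ is bounded in $L^r(Q)$ for every $r<2$. Let $\mathscr S$ be the space of slow sequences, and $\mathscr S_b$ the subspace of those that are bounded in $L^\infty(Q)$. Lemma \ref{A1} and \eqref{unif} give the following facts.
\begin{itemize}
\item $\mathscr S_b$ is an algebra. It contains $C^\infty(\ov Q)$, $b(\rho_j)$ and $b(|n_j-a\rho_j|)$ for $b\in\mathcal B$, and all smooth truncations of slow sequences.
\item If $g\in\mathscr S$, then $\cR_{kl}g_j$ and $\eta_{h_j}*g_j$ are slow, with bounds independent of $(h_j)$.
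\end{itemize}

\begin{lemma}\label{ltest}
Let $g\in\mathscr S_b$, and let each component of $\Psi_j$ be a linear combination of the functions $\partial_k\Delta^{-1}g_j$ and $\cR_{lm}\partial_k\Delta^{-1}g_j$. There is $c>0$ such that
\[
\Big|\int_Q(P_jI-\Sb_j):\nabla\Psi_j\Big|+\sup_{0<h<1}h^{-c}\Big|\int_Q(P_jI-\Sb_j):\nabla(\Psi_j-\eta_h*\Psi_j)\Big|\leq C_g\big(1+\|\vt_j\|_{L^q(Q)}^{1/2}\big).
\]
\end{lemma}
\begin{proof}
We drop the index $j$. Let $\Phi$ be $\Psi$ or $\Psi-\eta_h*\Psi$. Since $\nabla\Phi$ is slow and $\partial_lD\Phi=D\partial_l\Phi+\partial_lu\cdot\nabla\Phi$, the field $D\Phi$ is bounded in $L^r(0,T;W^{1,r})$ for all $r<2$. For fixed $j$, \eqref{b2} gives $m\in L^s(Q)$ for some $s>2$, and $P,\,m\otimes u\in L^s(Q)$ for some $s>1$. So $\Phi$ is an admissible test function, and
\[
\int_Q(PI-\Sb):\nabla\Phi=\int_{\T}m\cdot\Phi\,\Big|_0^T-\int_Qm\cdot D\Phi .
\]
The norm of $m$ in $L^{2q}(0,T;L^{2q/(q+1)})$ is at most $C\|\vt\|_{L^q(Q)}^{1/2}$. Since $q>d/2$, we can choose $r<2$ with $r\geq(2q)'$ and $\frac{dr}{d-r}>\frac{2q}{q-1}$. The Sobolev embedding then gives the first estimate.

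For $\Phi=\Psi-\eta_h*\Psi$ we have $|\Phi|\leq Ch^{1/2}$ and
\[
D\Phi=D\Psi-\eta_h*D\Psi+\int\eta_h(z)\big(u(x-z)-u(x)\big)\cdot\nabla\Psi(x-z)\,dz .
\]
This is $O(h)$ in $L^r(Q)$. By interpolation it is $O(h^c)$ in $L^r(0,T;L^{2q/(q-1)})$.
\end{proof}

\begin{lemma}\label{lint}
For all large $j$ and all $k\geq1$,
\begin{equation}\label{tail}
\|P_j\|_{L^1(Q)}+\|\vt_j\|_{L^q(Q)}\leq C,\qquad\int_{\{n_j>k\}}P_j\leq Ck^{-\frac1{2d}} .
\end{equation}
\end{lemma}
\begin{proof}
Drop $j$ and put $\Pi=1+\int_QP$. Extend all functions periodically. Let $E=\{n>k\}\cap((0,T)\times(0,1)^d)$, $X=\int_EP$ and $M=k^{1/d}$. We may assume $X>0$. The two conservation laws for $\vt$ and $m$ involve the tensor
\[
\mathbb A=\begin{pmatrix}\vt&m^\top\\ m&m\otimes u+PI\end{pmatrix}\geq0,\qquad\det\mathbb A=\vt P^d .
\]
Let $\phi$ be given by Lemma \ref{A2} with $f=P\one_E/X$, and let $0\leq\chi\in C_c^\infty(\R^d)$ equal $1$ on the unit cube. Test the two laws with $\chi\partial_t\phi$ and $\chi\nabla_x\phi$, after mollifying $\phi$. The terms at $t=0$ and $t=T$, and those containing $\nabla\chi$, are at most $C\Pi\sqrt M$. The viscous term is at most
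\[
C\Big(\int\chi|\nabla_x^2\phi|^2\Big)^{1/2}\leq C\Big(M\int\chi\Delta_x\phi\Big)^{1/2}\leq C\sqrt M .
\]
Fatou's lemma gives $\int_E\mathbb A:\nabla^2\phi\leq C\Pi\sqrt M$, where $\nabla^2\phi$ is the pointwise space-time Hessian.

At a.e.\ point of $E$ there are two possibilities. If $\Delta_x\phi=M$, then $\mathbb A:\nabla^2\phi\geq MP$. Otherwise the arithmetic--geometric mean inequality gives $\mathbb A:\nabla^2\phi\geq P(k\sqrt M/X)^{1/(d+1)}$. Hence
\[
X\min\big\{M,(k\sqrt M/X)^{1/(d+1)}\big\}\leq C\Pi\sqrt M,\qquad\text{so}\qquad X\leq C\Pi^{1+\frac1d}k^{-\frac1{2d}} .
\]
By \eqref{Gb}, \eqref{unif} and \eqref{q}, it follows that $\|\vt\|_{L^q(Q)}^q\leq C\Pi^{1+1/d}$.

Now apply Lemma \ref{ltest} with $\Psi=\nabla\Delta^{-1}T_1(\rho)$. By \eqref{hyp} there is $\rho_1<1$ with $\langle T_1(\rho)\rangle\leq\langle\rho\rangle\leq\rho_1$ for large $j$. So $\dive\Psi\geq(1-\rho_1)/2$ where $\rho\geq(1+\rho_1)/2$. Elsewhere $P\leq CG_\delta$ by \eqref{Gb}. Therefore $\Pi\leq C+C\Pi^{(1+1/d)/(2q)}$. The exponent is less than one, which bounds $\Pi$.
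\end{proof}

Fix a free ultrafilter on $\mathbb N$. \emph{From now on all limits in $j$ are taken along it}, so no subsequences are needed. Let $\rho,n,u$ be the weak limits of $\rho_j,n_j,u_j$, and let $P$ be the local weak-$*$ limit of $P_j$ on $[0,\infty)\times\T$. Fix any $T$ such that $P$ does not charge $\{t=T\}$; this excludes only countably many values.

We have $0\leq\rho\leq1$. The densities converge in $C([0,T];H^{-1})$, so $\rho_ju_j\rightharpoonup\rho u$ and $n_ju_j\rightharpoonup nu$. The momentum is bounded in $L^{2q}(0,T;L^{2q/(q+1)})$, the space $L^{2q/(q+1)}$ embeds compactly in $H^{-1}$, and $\partial_tm_j$ is bounded in $L^1(0,T;W^{-1,1})$. Thus $m_j\to\vt u$ in $L^2(0,T;H^{-1})$, and $m_j\otimes u_j\to\vt u\otimes u$ in distributions. Consequently \eqref{sys}--\eqref{data} hold with the stress replaced by the weak limit of $\Sb_j$.

\subsection{The Stokes problem for the fluctuations}

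By Gelfand's theorem, the closure of $\mathscr S_b$ in the norm $\sup_j\|g_j\|_{L^\infty}$ is the algebra $C(\Omega)$ of a compact space $\Omega$. This identification commutes with composition with continuous functions. By Riesz's theorem there is a Radon measure $\omega$ with
\[
\int_\Omega g\,d\omega=\lim_j\int_Qg_j .
\]
The inclusion $C(\ov Q)\subset C(\Omega)$ defines a map $\Omega\to\ov Q$ which sends $\omega$ to Lebesgue measure. We regard functions on $Q$ as functions on $\Omega$ and call them \emph{macroscopic}. From now on $\ov f$ denotes the conditional expectation of $f$ given $(t,x)$, and
\[
f':=f-\ov f,\qquad|f|_s:=\big(\ov{|f|^s}\big)^{1/s}.
\]
Note that $|f|_s$ is a function of $(t,x)$.

A sequence $(f_j)$ bounded in $L^s(Q)$, $1<s<\infty$, defines $[f_j]\in L^s(\Omega)$ by duality:
\[
\int_\Omega[f_j]\,g\,d\omega=\lim_j\int_Qf_jg_j,\qquad g\in\mathscr S_b .
\]
Then $\ov{[f_j]}$ is the weak limit of $f_j$, and $[g_jf_j]=g[f_j]$ for $g\in C(\Omega)$. A strongly convergent sequence is mapped to its macroscopic limit. By truncation, the defining formula extends to $g\in\mathscr S$, and $\|[g_j]\|_{L^s(\Omega)}=\lim_j\|g_j\|_{L^s(Q)}$ for such $g$. We set
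\[
\sr=[\rho_j],\quad\sn=[n_j],\quad\sA=[\nabla u_j],\quad\sd=\tr\sA,\quad\sS=[\Sb_j],\quad\sigma=[\eta_{\delta_j}*T_1(\rho_j)].
\]
Again by truncation, $[b(\rho_j,n_j)]=b(\sr,\sn)$ for bounded uniformly continuous $b$. Applying this to $\min\{\widehat G_\delta,K\}$, and letting $K\to\infty$ and $\delta\to0$, we get $G(\sr,\sn)\in L^1(\Omega)$. In particular
\begin{equation}\label{rn}
0\leq\sr\leq1,\qquad\sr<1\ \text{ on }\{\sn>0\}.
\end{equation}
Since $\rho_j-T_1(\rho_j)\to0$ in $L^2$, we have $\sS=\C(\sigma)\sA$ and $\ov\sigma=\rho$. Jensen's inequality for the convolution gives $\ov{\sigma^2}\leq\ov{\sr^2}$, that is,
\begin{equation}\label{y}
|\sigma-\rho|_2^2\leq y:=\ov{\sr^2}-\rho^2 .
\end{equation}

Because $\cR_{kl}$ preserves $\mathscr S$, the formula $\cR_{kl}[g_j]:=[\cR_{kl}g_j]$ defines a symmetric operator on $L^2(\Omega)$. Its norm on $L^s(\Omega)$ is at most $Cs$ for $s\geq2$. By duality the same formula holds for every sequence bounded in $L^2(Q)$. Hence $\cR_{kl}$ commutes with $f\mapsto\ov f$. Put $\sR_{kl}f:=(\cR_{kl}f)'$.

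For $\varphi\in C^\infty(\ov Q)$ and $g\in\mathscr S_b$, the sequence $\cR_{kl}(\varphi g_j)-\varphi\cR_{kl}g_j$ is compact in $L^2(Q)$, by \eqref{CM} and the Aubin--Lions lemma. So $\sR_{kl}(\varphi g)=\varphi\sR_{kl}g$. By density, $\sR_{kl}$ commutes with multiplication by every bounded macroscopic function. Its properties therefore hold at a.e.\ point of $Q$:
\begin{equation}\label{R}
|\sR_{kl}f|_s\leq Cs|f|_s\ \ (s\geq2),\qquad\ov{g\,\sR_{kl}f}=\ov{f\,\sR_{kl}g},\qquad\sum_k\sR_{kk}f=f',
\end{equation}
and $\sR_{kl}\sR_{mi}$ is symmetric in all four indices.

Write $\sR f=(\sR_{kl}f)$ for a scalar $f$ and $\sR:Z=\sum_{k,l}\sR_{kl}Z_{kl}$ for a matrix $Z$. The fluctuations of gradient type form the space
\[
\mathscr G:=\Big\{Z\in L^2(\Omega)^{d\times d}:\ Z_{kl}=\sum_m\sR_{lm}Z_{km}\Big\}.
\]
It contains $\sA'$ and every $\sR f$. For $Z\in\mathscr G$, the identities above give $\ov Z=0$, $\sR:Z=\tr Z$ and $\ov{Z:Z^\top}=\ov{(\tr Z)^2}$. With $\nu:=2\mu(\rho)+\lambda(\rho)$, which is bounded below by \eqref{mu}, it follows that
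\begin{equation}\label{korn}
\sR:\C(\rho)Z=\nu\tr Z,\qquad\ov{\C(\sigma)Z:Z}\geq c|Z|_2^2 .
\end{equation}

\begin{lemma}\label{lcell}
Let $\pi:=\sR:\sS\in L^2(\Omega)$ and $\sP:=P_a+\pi$. Then
\begin{align}
&\ov{\sS:Z}=\ov{\pi\tr Z}\quad\text{for all }Z\in\mathscr G,\label{c1}\\
&\sP=p(\sr,\sn)\ \text{ on }\{\sr<1\},\qquad\sd=0\ \text{ on }\{\sr=1\}.\label{c2}
\end{align}
Moreover, \eqref{sing} holds.
\end{lemma}
\begin{proof}
For $g\in\mathscr S$ and fixed $h$, the Arzel\`a--Ascoli theorem shows that $\eta_h*g_j$ converges to $\eta_h*\ov g$ uniformly on $\ov Q$. We use the second estimate of Lemma \ref{ltest}, taking first the limit in $j$ and then $h\to0$.

Let $g$ be a matrix with entries in $\mathscr S_b$, and let $\Psi_j$ be the divergence-free part of $\Delta^{-1}\dive g_j$. The pressure drops out, and we obtain
\[
\int_\Omega\sum_{k,l}\sS_{kl}\Big(\sum_m\sR_{lm}g_{km}-\sR_{kl}(\sR:g)\Big)d\omega=0 .
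\]
By density we may take $g=\varphi Z$ with $\varphi\in L^\infty(Q)$. This gives \eqref{c1}.

Next take $\Psi_j=\nabla\Delta^{-1}(\varphi g_j)$ with $g\in\mathscr S_b$ and $\varphi\in C^\infty(\ov Q)$. Since $\eta_h*(\varphi\ov g)-\varphi\,\eta_h*\ov g\to0$ uniformly, we get
\begin{equation}\label{prod}
\lim_jP_jg_j=\ov{\sP g}\,dxdt+\lim_{h\to0}(\eta_h*\ov g)P_s
\end{equation}
weakly-$*$ as measures on $\ov Q$. The last limit is dominated by a multiple of $P_s$. It must therefore vanish whenever $P_jg_j$ is equi-integrable.

Choose $g_j=b_1(\rho_j)b_2(n_j)\tilde g_j$, where $\tilde g\in\mathscr S_b$ and $b_1,b_2$ are smooth with compact supports in $[0,1)$ and $[0,\infty)$. By Lemma \ref{lG}, \eqref{prod} becomes $\ov{p(\sr,\sn)g}=\ov{\sP g}$. This proves the first part of \eqref{c2}.

Choose instead $g_j=b(\rho_j)$ with $0\leq b\leq1$, $b=1$ on $[0,1-2\ep]$ and $b=0$ on $[1-\ep,\infty)$. Then $P_jg_j$ is equi-integrable by \eqref{tail}. Also $1-\eta_h*\rho\leq\eta_h*\ov g+2\ep$ on $\ov Q$. Letting $h\to0$ and then $\ep\to0$ gives \eqref{sing}.

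Finally, let $g\in\mathscr S_b$ vanish near $t=0$ and $t=T$, and let $b\in\mathcal B$. Integrating the equation for $g_jb(\rho_j)$ gives
\[
\Big|\int_\Omega g\,\sr\,b'(\sr)\,\sd\,d\omega\Big|\leq C_g\|b\|_\infty .
\]
Let $b\to0$ uniformly while $b'\to\one_{\{1\}}$ boundedly. We obtain $\sd=0$ on $\{\sr=1\}$.
\end{proof}

Put $\sE:=(\C(\sigma)-\C(\rho))\sA$. By \eqref{korn},
\begin{equation}\label{flux}
\pi=\nu\sd'+\sR:\sE .
\end{equation}
For constant viscosities $\sE=0$, and \eqref{flux} is the effective viscous flux identity. The next lemma replaces it. We put
\[
\mathcal N:=1+P_a+|\pi|_2^2+|\sA|_2^2\in L^1(Q).
\]

\begin{lemma}\label{lest}
Almost everywhere in $Q$,
\begin{equation}\label{coer}
\ov{\pi\sd}\geq c|\pi|_2^2-C|\nabla u|^2y .
\end{equation}
Almost everywhere on $\{n=0\}$,
\begin{equation}\label{logE}
|\sE|_2\leq C\mathcal N\sqrt y\,(1+|\log y|).
\end{equation}
\end{lemma}
\begin{proof}
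By \eqref{c1} with $Z=\sA'$, \eqref{korn} and \eqref{y},
\[
\ov{\pi\sd}=\ov{\C(\sigma)\sA':\sA'}+\ov{(\C(\sigma)-\C(\rho))\nabla u:\sA'}\geq c|\sA'|_2^2-C|\nabla u|^2y .
\]
Also $|\pi|_2\leq C|\sS-\C(\rho)\nabla u|_2\leq C|\sA'|_2+C|\nabla u|\sqrt y$. This proves \eqref{coer}.

For \eqref{logE} we may work on $\{n=0,\ \mathcal N\leq K\}$, since all the identities are local in $(t,x)$. There $\sn=0$, so \eqref{c2} says that $\sP=0$ on $U:=\{\sr<1\}$ and $\sd=0$ off $U$. We compare with the constant-viscosity solution for the same set $U$:
\[
F:=P_a-\nu\dive u,\qquad\sd_0:=-\frac F\nu\one_U,\qquad\sP_0:=F+\nu\sd_0,\qquad\sV:=\sR\sd_0,\qquad Z:=\sA'-\sV\in\mathscr G .
\]
Then $(\sP-\sP_0)(\sd-\sd_0)=0$ and $\ov{\sP-\sP_0}=\nu\,\ov{\sd-\sd_0}$. By \eqref{R} and \eqref{korn}, $\ov{\C(\rho)\sV:Z}=\nu\,\ov{\sd_0\tr Z}=\ov{\sP_0\tr Z}$. Subtracting this from \eqref{c1} gives
\[
\ov{\C(\sigma)Z:Z}+\ov{(\C(\sigma)-\C(\rho))(\nabla u+\sV):Z}=\ov{(\sP-\sP_0)(\sd-\sd_0)'}=-\nu\big(\ov{\sd-\sd_0}\big)^2\leq0 .
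\]
Hence $|Z|_2$, and therefore $|\sE|_2$, is at most $C\,|(\sigma-\rho)(\nabla u+\sV)|_2$. Since $|\sd_0|\leq C|F|$, H\"older's inequality, \eqref{R} and \eqref{y} give
\[
|(\sigma-\rho)\sV|_2\leq Cs|F|\,y^{\frac12-\frac1s},\qquad s\geq4 .
\]
Take $s=4+|\log y|$.
\end{proof}

\subsection{Strong convergence of densities}

Let $\zeta$ be $\sr$ or $|\sn-a\sr|$ with a constant $a\geq0$, and let $b\in\mathcal B$. Passing to the limit in \eqref{ren} gives
\begin{equation}\label{avg}
\partial_t\ov{b(\zeta)}+\dive\big(\ov{b(\zeta)}u\big)=-\ov{\big(\zeta b'(\zeta)-b(\zeta)\big)\sd},\qquad\ov{b(\zeta)}|_{t=0}=b(\zeta_0).
\end{equation}
Here $\zeta_0$ is $\rho_0$ or $|n_0-a\rho_0|$, respectively.

We use the liquid paths $X$ of Lemma \ref{A3}, and denote differentiation along them by a dot. Along almost every path, $\mathcal N$ is integrable and $\dot\rho=-\rho\dive u$. In particular $\rho$ has a positive lower bound on the path. For any countable family of functions $b$ and numbers $a$, we have along almost every path
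\begin{equation}\label{ode}
\frac d{dt}\frac{\ov{b(\zeta)}}{\rho}=-\frac1\rho\,\ov{\big(\zeta b'(\zeta)-b(\zeta)\big)\sd}.
\end{equation}

\begin{lemma}\label{lcomp}
The function $n$ satisfies \eqref{ren}. The ratio $n/\rho$ equals $\kappa:=(n_0/\rho_0)(X(0))$ along almost every liquid path, and $\sn=(n/\rho)\,\sr$ on $\{\rho>0\}$.
\end{lemma}
\begin{proof}
Let $\zeta=|\sn-a\sr|$, $k\geq1+a$ and $\tau_k=\ov{T_k(\zeta)}$. Let $f_k$ be the right-hand side of \eqref{avg} for $b=T_k$. On $\{\zeta>k\}$ we have $\sn>k$, so $\sP\geq k^\gamma$ by \eqref{rn} and \eqref{c2}. There, either $P_a\geq k^\gamma/2$ or $|\pi|\geq k^\gamma/2$. Since also $k\,\ov{\one_{\zeta>k}}\leq\tau_k$,
\[
k^2\,\ov{\one_{\zeta>k}}\leq2k^{1-\gamma}\tau_kP_a+4k^{2-2\gamma}|\pi|_2^2 .
\]
As $0\leq T_k(\zeta)-\zeta T_k'(\zeta)\leq2k\one_{\zeta>k}$, we deduce
\begin{equation}\label{fk}
|f_k|\leq Ck^{\frac{1-\gamma}2}(1+\tau_k)^{1/2}\mathcal N .
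\end{equation}

Take $a=0$ and renormalize the equation for the bounded function $\tau_k$ with $b\in\mathcal B\cap C^1([0,\infty))$. By \eqref{fk}, $b'(\tau_k)f_k\to0$ in $L^1(Q)$, while $\tau_k\to n$. So $n$ satisfies \eqref{ren} for such $b$. General $b\in\mathcal B$ are reached through $b(\cdot+\ep)$.

Along a path, \eqref{ode}, \eqref{fk} and Gronwall's lemma show that $\tau_k$ is bounded uniformly in $k$. They then show that $\tau_k/\rho\to|\kappa-a|$. The case $a=0$ gives $n/\rho=\kappa$. Thus $\ov{|\sn-a\sr|}=|n-a\rho|$ a.e.\ on $\{\rho>0\}$, for all rational $a\geq0$. Let $a$ tend to $n/\rho$.
\end{proof}

\begin{lemma}\label{lliq}
We have $y=0$ a.e., that is, $\sr=\rho$.
\end{lemma}
\begin{proof}
This is clear on $\{\rho=0\}$. It suffices to prove it along almost every liquid path. In this proof, constants may depend on the path through $\kappa$ and the lower bound for $\rho$.

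\smallskip\noindent\emph{Case 1: $\kappa=0$.}
Taking $b=T_1^2$ in \eqref{ode} and using \eqref{flux}, we get
\[
\dot y=-2y\dive u-\frac1\nu\ov{\sr^2\pi}+\frac1\nu\ov{(\sr^2-\rho^2)\,\sR:\sE},\qquad y(0)=0 .
\]
Here $\sP$ vanishes where $\sr<1$, so $\ov{\sr^2\pi}=(1-\ov{\sr^2})P_a\geq0$. By \eqref{logE}, $\dot y\leq C\mathcal N\,y\,(1+|\log y|)$. Osgood's lemma gives $y=0$.

\smallskip\noindent\emph{Case 2: $\kappa>0$.}
Now $\sn=\kappa\sr$, and $\sr<1$ by \eqref{rn}. In terms of the gas volume per unit of liquid, $\sw:=1/\sr-1\in(0,\infty]$, we have
\[
\sP=(\kappa/\sw)^\gamma,\qquad G(\sr,\sn)=\frac{\kappa^\gamma\,\sr\,\sw^{1-\gamma}}{\gamma-1}.
\]
Define $w_*>0$, $P_*$ and $Y$ by
\[
\rho\,w_*^{1-\gamma}=\ov{\sr\,\sw^{1-\gamma}},\qquad P_*:=(\kappa/w_*)^\gamma,\qquad Y:=\frac1\rho-1-w_* .
\]
We shall show that $Y=0$.

\emph{Step 1: $Y$ is absolutely continuous, $Y(0)=0$, and}
\begin{equation}\label{Yd}
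\rho\dot Y=\dive u-\ov{\sP\sd}/P_* .
\end{equation}
The product $\sP\sd$ is not known to be integrable, so we truncate. For integers $k\geq1$ let $B_k(w)=\min\{w^{-\gamma},k^\gamma\}$, $H_k(w)=\int_w^\infty B_k$ and $\sB_k=B_k(\sw)$. Define $w_k\geq0$ by
\[
\rho H_k(w_k)=\ov{\sr H_k(\sw)}.
\]
By Jensen's inequality $w_k\leq1/\rho-1$, so $B_k(w_k)\geq\rho^\gamma$. Choose $b\in\mathcal B$ with $b(s)=sH_k(1/s-1)$ on $[0,1]$. Then \eqref{ode} gives
\[
\dot w_k=\frac{\ov{\sB_k\sd}}{\rho B_k(w_k)},\qquad w_k(0)=\frac1{\rho_0}-1 .
\]
Since $\sB_k$ is a Lipschitz function of $\sP$, we have $|\sB_k-\ov{\sB_k}|_2\leq C|\pi|_2$. We claim that
\[
\ov{\sB_k}\leq C\big(B_k(w_k)+|\pi|_2\big).
\]
Suppose $\ov{\sB_k}\geq C_1|\pi|_2$ with $C_1$ large, and put $\hat w=(\ov{\sB_k}/2)^{-1/\gamma}>1/k$. Chebyshev's inequality gives $\ov{\one_{\sw>\hat w}}\leq\rho/2$, so $\ov{\sr\one_{\sw\leq\hat w}}\geq\rho/2$. Therefore
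\[
H_k(w_k)\geq\tfrac12H_k(\hat w)=H_k\big(2^{1/(\gamma-1)}\hat w\big).
\]
This yields $B_k(w_k)\geq c\,\ov{\sB_k}$ and proves the claim.

It follows that $|\dot w_k|\leq C(1+|\pi|_2)|\sd|_2\leq C\mathcal N$. For a.e.\ $t$ we have $w_k\to w_*$ and $\ov{\sB_k\sd}\to\kappa^{-\gamma}\ov{\sP\sd}$. Dominated convergence proves \eqref{Yd}. We also obtain $P_*\geq(\kappa\rho)^\gamma\geq c$.

\emph{Step 2: three algebraic estimates.}
Put $\xi:=w_*/\sw\in[0,\infty)$, so that
\[
\sP=P_*\xi^\gamma,\qquad\sr\,w_*=(1-\sr)\xi,\qquad\ov{\sr\,\xi^{\gamma-1}}=\rho .
\]
Let $h(\xi):=\frac{\xi^\gamma-1-\gamma(\xi-1)}{\gamma-1}$. It is comparable to $(\xi-1)^2$ for $\xi\leq2$, and to $\xi^\gamma$ for $\xi\geq2$. The relations above give $\ov{(1-\sr)(\xi^\gamma-\xi)}=0$, and hence
\begin{equation}\label{Yh}
\rho Y=\ov{(1-\sr)(1-\xi)}=\ov{(1-\sr)h(\xi)}\geq0 .
\end{equation}
We claim that
\begin{equation}\label{three}
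y\leq CY,\qquad\big|\ov{\xi^\gamma}-1\big|\leq C\,\ov{h(\xi)},\qquad|\xi^\gamma-1|_2\leq C|\pi|_2/P_* .
\end{equation}

For the first estimate, let $r_*=1/(1+w_*)$. Then $\sr-r_*=r_*(1-\sr)(\xi-1)$ and $|\sr-r_*|\leq1$. Therefore
\[
(\sr-r_*)^2\leq(1-\sr)\min\{|\xi-1|,|\xi-1|^2\}\leq C(1-\sr)h(\xi).
\]

For the second, write $\xi^\gamma-1=(\gamma-1)h(\xi)+\gamma(\xi-1)$ and note that
\[
\ov{\xi-1}=\ov{\sr\Big(\xi-1-\frac{\xi^{\gamma-1}-1}{\gamma-1}\Big)}-\ov{(1-\sr)h(\xi)} .
\]
The expression in the large parentheses is bounded in absolute value by $Ch(\xi)$.

For the third, put $z=\ov{\xi^\gamma}$ and $\theta=1-1/\gamma$. Jensen's inequality gives $z\geq\ov{\sr\xi^\gamma}\geq\rho$. Using $|s^\theta-z^\theta|\leq z^{\theta-1}|s-z|$ for $s\geq0$, we find
\[
\rho|1-z^\theta|=\big|\ov{\sr\big((\xi^\gamma)^\theta-z^\theta\big)}\big|\leq z^{\theta-1}|\xi^\gamma-z|_2 .
\]
Since $|1-z^\theta|\geq\theta\max\{1,z\}^{\theta-1}|1-z|$, we get $|1-z|\leq C|\xi^\gamma-z|_2$. Finally $\xi^\gamma-z=\pi/P_*$.

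\emph{Step 3: conclusion.}
By \eqref{Yd}, \eqref{coer} and \eqref{three},
\begin{equation}\label{Y2}
\rho\dot Y=\big(1-\ov{\xi^\gamma}\big)\dive u-\frac{\ov{\pi\sd}}{P_*}\leq C|\dive u|\,\ov{h(\xi)}-c\frac{|\pi|_2^2}{P_*}+C|\nabla u|^2Y .
\end{equation}
The first term on the right lacks the factor $1-\sr$ that appears in \eqref{Yh}. To recover it, let $K\geq1$. Where $\sP\geq K|\dive u|$, we have
\[
|\dive u|\,h(\xi)\leq K^{-1}P_*\xi^\gamma h(\xi)\leq CK^{-1}P_*(\xi^\gamma-1)^2 .
\]
Where $\sP<K|\dive u|$, we have $(1-\sr)^{-1}=1+\sP^{1/\gamma}/\kappa\leq C_K(1+|\dive u|)$. By \eqref{Yh} and \eqref{three}, therefore,
\[
|\dive u|\,\ov{h(\xi)}\leq\frac CK\frac{|\pi|_2^2}{P_*}+C_K\big(1+|\dive u|^2\big)Y .
\]
For $K$ large, \eqref{Y2} becomes $\dot Y\leq C\mathcal NY$. Hence $Y=0$, and $y=0$ by \eqref{three}.
\end{proof}

\begin{lemma}\label{lgas}
We have $\sn=n$.
\end{lemma}
\begin{proof}
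On $\{\rho>0\}$ this follows from Lemmas \ref{lcomp} and \ref{lliq}. By \eqref{y} and Lemma \ref{lliq}, $\sigma=\rho$ and $\sE=0$. On $\{\rho=0\}$, \eqref{c2} and \eqref{flux} then read
\[
\nu\sd'=\pi=\sn^\gamma-n_*^\gamma,\qquad n_*:=P_a^{1/\gamma}.
\]
In particular $|\sn-n|_2\leq|\sn-n_*|_2\leq1+|\pi|_2$ there. So $|\sn-n|_2\in L^2(Q)$.

The function $L_k(s)=s\int_1^sT_k(v)v^{-2}dv$ is convex, is the sum of a linear function and an element of $\mathcal B$, and satisfies $sL_k'-L_k=T_k$. Subtract \eqref{ren} for $n$ from \eqref{avg}, integrate, and use $\ov{L_k(\sn)}\geq L_k(n)$. For a.e.\ $t$ we get
\[
\int_0^t\!\!\int_{\T}\frac{\one_{\rho=0}}\nu\,\ov{\big(T_k(\sn)-T_k(n_*)\big)\big(\sn^\gamma-n_*^\gamma\big)}\leq\int_0^t\!\!\int_{\T}\big(T_k(n)-\ov{T_k(\sn)}\big)\dive u .
\]
The integrand on the right tends to zero as $k\to\infty$, and is dominated by $|\sn-n|_2|\dive u|$. By Fatou's lemma, $\sn=n_*$ on $\{\rho=0\}$. Thus $\sn$ is macroscopic there as well.
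\end{proof}

\noindent\underline{\textbf{\textit{Proof of Theorem \ref{thm1}.}}}
By Lemmas \ref{lliq} and \ref{lgas}, $(\rho_j,n_j)\to(\rho,n)$ in $L^1(Q)$. The weak limit of $\Sb_j$ is $\ov\sS=\C(\rho)\nabla u$, so \eqref{sys} holds. The renormalized equations hold for $\rho$ by Lemma \ref{A1}, and for $n$ by Lemma \ref{lcomp}. Taking conditional expectations in \eqref{c2}, and using \eqref{rn} and Lemma \ref{lcell}, gives property (3) of Definition \ref{def}.

Finally, multiply \eqref{en2} by a nonnegative function of time, integrate, and pass to the limit. The kinetic energy is convex in $(\vt,m)$. For fixed $\delta$ and large $j$ we have $G_{\delta_j}\geq\widehat G_\delta$, and $\widehat G_\delta\uparrow G$. The dissipation is lower semicontinuous because its coefficients are bounded and converge in measure. This proves \eqref{energy}. The limit $(\rho,n,u,P)$ does not depend on $T$, so the solution is global. \hfill$\square$

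\medskip
\noindent\underline{\textbf{\textit{Proof of Theorem \ref{thm2}.}}}
If $\rho_0n_0=0$, then $\kappa=0$ on almost every liquid path. So $\rho n=0$ by Lemma \ref{lcomp}, and (1) follows from Definition \ref{def}(3).

Assume now that $n_0\geq\underline c\rho_0$ and $\gamma\geq2$. Then $n_j\geq\underline c\rho_j$, so $\rho<1$ a.e.\ and $p(\rho,n)=P_a\in L^1(Q)$. Hence $|\{\rho\geq1-2\ep\}|=o(\ep^2)$ as $\ep\to0$. Moreover $\widehat G_{\delta_j}(\rho_j,n_j)\geq\widehat G_{\delta_j}(1-2\ep,\underline c/2)$ on $\{\rho_j\geq1-2\ep\}$ for $\ep\leq1/4$. With \eqref{en2} this gives
\begin{equation}\label{small}
\lim_j\sup_t|\{\rho_j(t)\geq1-2\ep\}|\leq C\ep^{\gamma-1},\qquad\lim_j|\{\rho_j\geq1-2\ep\}|=o(\ep^2).
\end{equation}
The function $\psi_j=\Delta^{-1}\dive m_j$ is bounded in $L^\infty(0,T;L^{12/5})$, and
\[
D_j\psi_j=-P_j+\langle P_j\rangle+W_j,\qquad W_j:=u_j\cdot\nabla\psi_j-\cR:(m_j\otimes u_j)+\cR:\Sb_j .
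\]
By \eqref{q} and \eqref{tail}, $W_j$ is bounded in $L^s(Q)$ for some $s>1$. For $b\in\mathcal B$ and a Lipschitz $C^1$ function $\Theta$, test \eqref{ren} for $\rho_j$ with $\Theta(\psi_j)$. Dropping the index $j$,
\[
\int_Qb(\rho)\Theta'(\psi)P=\int_Qb(\rho)\Theta'(\psi)\big(\langle P\rangle+W\big)+\int_Q\Theta(\psi)\big(b(\rho)-\rho b'(\rho)\big)\dive u-\int_{\T}b(\rho)\Theta(\psi)\Big|_0^T .
\]

First take $b=1$ and $0\leq\Theta'\leq1$, with $\Theta=0$ on $[-K,K]$ and $\Theta'=1$ outside $[-2K,2K]$. Since $\sup_t|\{|\psi_j(t)|>K\}|\leq C/K$, we find that $\int_{\{|\psi_j|\geq2K\}}P_j\to0$ as $K\to\infty$, uniformly in $j$.

Next fix $K$ and take $\Theta$ bounded and nondecreasing, with $\Theta'=1$ on $[-2K,2K]$. Let $b$ increase from $0$ at $1-2\ep$ to $1$ at $1-\ep$, with $b'\leq2/\ep$. By \eqref{small}, the limit in $j$ of the right-hand side tends to zero with $\ep$.

Together these two estimates give $\lim_{\ep\to0}\lim_j\int_{\{\rho_j\geq1-\ep\}}P_j=0$. On $\{\rho_j<1-\ep\}$ the pressures are equi-integrable by \eqref{tail}. Hence $P_s=0$. \hfill$\square$

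\section{Appendix}

The first lemma collects known facts on commutators.

\begin{lemma}[\cite{CM,DL,L2}]\label{A1}
If $r,s_1,s_2\in(1,\infty)$ and $\frac1r=\frac1{s_1}+\frac1{s_2}$, then
\begin{equation}\label{CM}
\|\nabla(f\cR_{kl}g-\cR_{kl}(fg))\|_{L^r}\leq C\|\nabla f\|_{L^{s_1}}\|g\|_{L^{s_2}} .
\end{equation}
Let $u\in L^2(0,T;H^1)$, $g\in L^s(Q)$ with $s\geq2$, and $\frac1r=\frac12+\frac1s$. Then $\dive(u\,\eta_h*g)-\eta_h*\dive(ug)$ is bounded in $L^r(Q)$ by $C\|\nabla u\|_{L^2(Q)}\|g\|_{L^s(Q)}$, and it tends to zero in $L^1(Q)$ as $h\to0$.

Consequently, let $D$ be the material derivative associated with $u$. If $g\in L^2(Q)^N$ and $Dg\in L^1(Q)^N$, then $D\beta(g)=\nabla\beta(g)\cdot Dg$ for every $\beta\in C^1(\R^N)$ with bounded gradient, and the initial values correspond.
\end{lemma}

The next lemma provides the test function used in Lemma \ref{lint}.

\begin{lemma}\label{A2}
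Let $f$ be a compactly supported probability density on $\R^{1+d}$, and let $M\geq1$. There is a convex function $\phi$ on $\R^{1+d}$ such that
\[
|\partial_t\phi|\leq\sqrt M,\qquad|\nabla_x\phi|\leq\sqrt d,\qquad\Delta_x\phi\leq M,
\]
and such that at a.e.\ point either $\Delta_x\phi=M$ or $\det\nabla^2\phi\geq\sqrt Mf$.
\end{lemma}
\begin{proof}
By the theorems of Brenier \cite{Bre} and McCann \cite{McC}, there is a convex $\psi$ on $\R^{1+d}$ whose gradient takes values in $B=[-\sqrt M,\sqrt M]\times[-1,1]^d$ and transports $f$ to the uniform distribution on $B$. Its pointwise Hessian satisfies $\det\nabla^2\psi=|B|f$ a.e.\ on $\{f>0\}$.

Let $\mathcal F_t$ be the set of continuous functions $v\geq\psi(t,\cdot)$ on $\R^d$ with $\Delta v\leq M$. It contains the mollification of $\psi(t,\cdot)$ at a large scale. Put $\phi(t,\cdot)=\inf\mathcal F_t$. If $v\in\mathcal F_{t+\tau}$, then $v(\cdot+z)+\sqrt M|\tau|+\sqrt d|z|\in\mathcal F_t$. This gives the Lipschitz bounds. A continuous infimum of supersolutions is a supersolution, so $\phi(t,\cdot)\in\mathcal F_t$.

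By the convexity of $\psi$, the function $\frac12\big(\phi(t+\tau,\cdot+z)+\phi(t-\tau,\cdot-z)\big)$ belongs to $\mathcal F_t$. Hence $\phi$ is convex. Near a point where $\phi>\psi$, replace $\phi(t,\cdot)$ in a small ball by the solution of $\Delta v=M$ with the same boundary values. The result lies in $\mathcal F_t$ and below $\phi(t,\cdot)$, so $\Delta_x\phi=M$ there. At a.e.\ point where $\phi=\psi$, both functions have second-order expansions, and $\nabla^2\phi\geq\nabla^2\psi$.
\end{proof}

The last lemma justifies the use of liquid paths.

\begin{lemma}\label{A3}
Let $u\in L^2(0,T;H^1)$, and let $0\leq\rho\leq1$ be a weakly continuous solution of $\partial_t\rho+\dive(\rho u)=0$. There is a finite measure on the absolutely continuous integral curves $X$ of $u$ whose image under $X\mapsto X(t)$ is $\rho(t)dx$ for every $t$. If $f\in L^\infty(Q)$ solves $\partial_tf+\dive(fu)=F\in L^1(Q)$ with initial value $f_0$, then for almost every curve and a.e.\ $t$,
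\[
f(t,X(t))=f_0(X(0))+\int_0^t(F-f\dive u)(\tau,X(\tau))\,d\tau .
\]
\end{lemma}
\begin{proof}
The first assertion is the superposition principle \cite[Theorem 8.2.1]{AGS}. For $f_h=\eta_h*f$, the chain rule gives the formula with the integrand $\partial_tf_h+u\cdot\nabla f_h$. By Lemma \ref{A1} this integrand tends to $F-f\dive u$ in $L^1(Q)$. Since $\rho\leq1$, convergence in $L^1(Q)$ implies convergence in $L^1$ with respect to time and the measure on curves.
\end{proof}

\end{document}
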